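# Error bounds for a filtered time stepping scheme for surface diffusion of curve networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a finite difference scheme with filtered time stepping for the surface diffusion flow of planar curve networks with moving triple junctions. The surface energies may be anisotropic, and curves may end on a curved wall at a prescribed contact angle. Each time step consists of one linear solve. For smooth solutions we prove error bounds of order $h^2+(\Delta t)^2$ for the parameterizations and their first two derivatives, provided that $\Delta t$ is small and exceeds a fixed multiple of $h^4$. The proof applies to a general class of fourth order systems with nonlinear boundary conditions, and it also covers the elastic flow of networks in arbitrary codimension.

## 1 Introduction

We study a network of $N$ planar curves that move by surface diffusion. Each end of a curve lies either in a triple junction or on a fixed wall $\{F=0\}$, where $F$ is smooth and $|\nabla F|=1$ on the wall. This flow decreases the interfacial energy while conserving the enclosed areas. It goes back to Mullins [22], and for networks to Garcke and Novick-Cohen [16].

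Let $I=(0,1)$ and let $x_i:\overline I\times[0,T]\to\mathbb R^2$ parameterize the $i$-th curve, with arclength $s$, tangent $\tau_i=x_{i,s}$, normal $\nu_i=\tau_i^\perp$ and curvature $\varkappa_i=\tau_{i,s}\cdot\nu_i$. Its energy is $\int_I\sigma_i(x_{i,\rho})\,{\rm d}\rho$. Here $\sigma_i$ is positively one-homogeneous, smooth away from the origin, and such that $\alpha_i:=D^2\sigma_i(\tau_i)\nu_i\cdot\nu_i>0$. With mobilities $\beta_i>0$ and chemical potentials $\mu_i=\alpha_i\varkappa_i$, the evolution law is
$$
x_{i,t}\cdot\nu_i=-\beta_i\,\mu_{i,ss}\qquad\text{in } I\times[0,T].\tag{1.1a}
$$
Set $o_i=1$ at the end $\rho=0$ and $o_i=-1$ at the end $\rho=1$. If the three ends at a junction are labelled $1,2,3$, then we require there that
$$
x_1=x_2=x_3,\quad \sum_{i=1}^3o_iD\sigma_i(\tau_i)=0,\quad \sum_{i=1}^3o_i\mu_i=0,\quad \beta_1\mu_{1,s}=\beta_2\mu_{2,s}=\beta_3\mu_{3,s}.\tag{1.1b}
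$$
These relations express attachment, Young's law, continuity of the chemical potentials and the balance of mass fluxes. At an end on the wall we require, for a given constant $\vartheta_i$, that
$$
F(x_i)=0,\qquad o_iD\sigma_i(\tau_i)\cdot\nabla F(x_i)^\perp=\vartheta_i,\qquad \mu_{i,s}=0.\tag{1.1c}
$$
Short time existence in the isotropic case is studied in [1, 16].

Several methods are available for computing such evolutions. Bronsard and Wetton [8] introduced finite differences on a staggered grid for networks moving by curvature, and Pan and Wetton [24] extended them to junctions that involve surface diffusion. Parametric finite elements for (1.1) were proposed by Barrett, Garcke and Nürnberg [5]. An area conserving and energy stable version, which allows for anisotropy, is given in [4]. None of these papers proves convergence.

For fourth order flows without junctions, error bounds are known for graphs [7, 11], closed curves [10, 13] and closed surfaces [20]. The recent convergence proofs [21, 26] for the Barrett–Garcke–Nürnberg method concern second order flows. The closest result with a junction is due to Pozzi and Stinner [25]. They analyse a semidiscrete scheme for the second order flow of three curves, after perturbing both the equation and Young's law. We know of no convergence result, even for a semidiscrete parametric scheme, for a fourth order geometric flow with a moving junction.

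Our aim is to prove such a result for a fully discrete linear scheme of second order, without perturbing (1.1). The starting point is the work of Deckelnick and Nürnberg [14] on curve shortening flow of one curve with ends on a wall. They combine a backward Euler step with a time filter, see also [17]. As in [12], they impose the wall constraint on the velocity, and they evaluate the normal of the wall at an extrapolated position. The critical boundary errors then become discrete time derivatives. We apply this idea to Young's law, viewed as a nonlinear constraint on $x_\rho$.

The energy argument of [14] does not carry over directly, because the tangential velocity of each curve at a junction is dictated by the normal velocities of the others. We use discrete maximal regularity instead, in the spirit of [3, 19]. The classical stability theory for parabolic difference schemes [23, 27] requires a determinant condition on the discrete boundary operators. We avoid it by identifying grid functions with quartic splines. For $h^4\ll\Delta t$ the scheme then becomes a small perturbation of a problem that is continuous in space, so that the Lopatinskii–Shapiro condition for the differential equation suffices.

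Section 2 contains the parametric formulation, the scheme and the main theorem, which is proved in Section 3. In Section 4 we treat elastic networks and show that the step size condition cannot be removed from the general theorem. A resolvent estimate is derived in the Appendix.

### Notation

We write $\|\cdot\|_k$ and $\|\cdot\|_{k,\infty}$ for the norms of $H^k(I)$ and $W^{k,\infty}(I)$, also for vector valued functions. Primes denote spatial derivatives. Constants $c$ may depend on the exact solution and on $T$, but not on $h$, $\Delta t$ or the time level. Constants $c_\epsilon$ may depend in addition on $\epsilon>0$.

## 2 Parametric formulation and finite difference discretisation

Similarly to [16, 24], we fix the tangential motion by requiring
$$
x_{i,t}\cdot\tau_i=-\beta_i\alpha_i\,\omega_{i,ss}\ \text{ in } I,\qquad \omega_i=0\ \text{ on }\partial I,\qquad\text{where }\ \omega_i:=\frac{x_{i,\rho\rho}\cdot\tau_i}{|x_{i,\rho}|^2}.\tag{2.1}
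$$
Since $\omega_i=(\log|x_{i,\rho}|)_s$, stationary solutions are parameterized proportionally to arclength. Adding smooth lower order terms to the tangential velocity would not affect our results.

For $u:\overline I\to\mathbb R^d$ and $r=0,\dots,3$ we collect the inward derivatives at both end points in
$$
\gamma_ru:=\bigl(u^{(r)}(0),(-1)^ru^{(r)}(1)\bigr)\in\mathbb R^{2d},\qquad \Gamma_ru:=(\gamma_0u,\dots,\gamma_ru).
$$
Up to terms with at most three derivatives, $\mu_{i,ss}\nu_i+\alpha_i\omega_{i,ss}\tau_i$ equals $\alpha_i|x_i'|^{-4}x_i''''$. Hence $x=(x_1,\dots,x_N)$ solves, with $d=2N$, a system of the form
$$
x_t+A(x')\,x''''=f(x,x',x'',x''')\qquad\text{in } I\times[0,T],\tag{2.2a}
$$
$$
B_r(\Gamma_rx)=0\quad\text{in }[0,T],\quad r=0,\dots,3,\qquad\qquad x(\cdot,0)=x_0.\tag{2.2b}
$$

From now on we allow any system (2.2) in which $A$ is a diagonal $d\times d$ matrix with positive entries and the functions $B_r=B_r(z_0,\dots,z_r)$ have $4d$ scalar components in total. By a smooth solution we mean a solution $x\in C^\infty(\overline I\times[0,T];\mathbb R^d)$ such that $A$, $f$ and $B_r$ are smooth near the values of their arguments. Given such a solution, we set
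$$
a:=A(x'),\quad a_\partial(t):=\operatorname{diag}\bigl(a(0,t),a(1,t)\bigr),\quad b_{rk}(t):=\partial_{z_k}B_r(\Gamma_rx(\cdot,t)),\quad b_r:=b_{rr}.
$$
The Lopatinskii–Shapiro condition reads as follows.

**(LS)** For every $t\in[0,T]$ and every $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$, the only solution $U\in H^4((0,\infty);\mathbb C^{2d})$ of
$$
\lambda U+a_\partial(t)U''''=0,\qquad b_r(t)U^{(r)}(0)=0,\quad r=0,\dots,3,\tag{2.3}
$$
is $U=0$.

**Lemma 2.1.** *Let $x$ be a smooth solution of (1.1), (2.1) with $|x_{i,\rho}|>0$. Suppose that, for all $t\in[0,T]$,*
$$
\text{the tangents at each junction span }\mathbb R^2,\quad\text{and}\quad\tau_i\cdot\nabla F(x_i)\ne0\ \text{ at each end on the wall}.\tag{2.4}
$$
*Then (LS) holds.*

For isotropic energies $\sigma_i(p)=\bar\sigma_i|p|$, condition (2.4) is automatic if the $\bar\sigma_i$ at each junction satisfy the strict triangle inequalities and $|\vartheta_i|<\bar\sigma_i$.

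*Proof.* There are twelve scalar conditions at a junction and four at a wall contact, hence $4d$ in total. Problem (2.3) splits into one problem for each of these points. The system is invariant under reversing a parameterization and replacing $\sigma_i(p)$ by $\sigma_i(-p)$. As $\gamma_r$ consists of inward derivatives, we may therefore take $o_i=1$ at each end.

Write the part of $U$ belonging to the end $i$ as $u_i(q_i\rho)\nu_i+w_i(q_i\rho)\tau_i$, where $q_i=|x_{i,\rho}|$, $\tau_i$ and $\nu_i$ are evaluated at that end. Then both $u_i$ and $w_i$ solve $\lambda u+\beta_i\alpha_iu''''=0$. Note also that $D^2\sigma_i(x_{i,\rho})=q_i^{-1}\alpha_i\,\nu_i\otimes\nu_i$.

For a junction, the conditions at $0$ say that, for some $\xi\in\mathbb C^2$ and $j\in\mathbb C$,
$$
u_i\nu_i+w_i\tau_i=\xi,\quad\sum_i\alpha_iu_i'\nu_i=0,\quad\sum_i\alpha_iu_i''=0,\quad w_i''=0,\quad\beta_i\alpha_iu_i'''=j.
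$$
We multiply the equation for $u_i$ by $-\alpha_i\overline u_i''$, integrate by parts and sum over $i$. This gives
$$
\sum_i\int_0^\infty\bigl(\lambda\alpha_i|u_i'|^2+\beta_i\alpha_i^2|u_i'''|^2\bigr)
=-\lambda\,\xi\cdot\sum_i\alpha_i\overline u_i'(0)\nu_i-j\sum_i\alpha_i\overline u_i''(0)=0.
$$
Taking real parts shows that $u_i'''=0$, and so $u_i=0$. Thus $\xi\cdot\nu_i=0$ for $i=1,2,3$, and (2.4) implies $\xi=0$.

At a wall contact, $\nu_i\cdot\nabla F^\perp=\tau_i\cdot\nabla F\neq0$ yields $u_i'(0)=0$, and we also have $u_i'''(0)=0$. The same calculation gives $u_i=0$, after which the condition of order zero becomes $w_i(0)\,\tau_i\cdot\nabla F=0$.

In both cases $w_i(0)=w_i''(0)=0$. Testing with $\overline w_i$ leads to $\int_0^\infty(\lambda|w_i|^2+\beta_i\alpha_i|w_i''|^2)=0$, so that $w_i=0$. ∎

We discretise (2.2) on the staggered grid of [8, 24]. Let $h=1/J$ and $\rho_j=(j-\frac12)h$. A grid function $u$ has values $u_j\in\mathbb R^d$, $j=-1,\dots,J+2$. We define
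$$
\delta^0u_j=u_j,\quad\delta^1u_j=\frac{u_{j+1}-u_{j-1}}{2h},\quad\delta^2u_j=\frac{u_{j+1}-2u_j+u_{j-1}}{h^2},\quad\delta^3=\delta^1\delta^2,\quad\delta^4=\delta^2\delta^2,
$$
and $|u|_h^2=h\sum_{j=1}^J|u_j|^2$. The first $d$ components of the discrete traces $\gamma_0^hu,\dots,\gamma_3^hu$ are
$$
\frac{u_0+u_1}2,\qquad\frac{u_1-u_0}h,\qquad\frac{\delta^2u_0+\delta^2u_1}2,\qquad\frac{\delta^2u_1-\delta^2u_0}h .
$$
The last $d$ components are the same expressions for $j\mapsto u_{J+1-j}$. We set $\Gamma^h_r=(\gamma_0^h,\dots,\gamma_r^h)$.

For a smooth function $u$ on $\overline I$, the grid function $R_hu$ is obtained as follows. Extend $u$ by its Taylor polynomials of degree six at $0$ and $1$, evaluate at the points $\rho_j$, and add the affine function of $\rho_j$ for which $\gamma_0^hR_hu=\gamma_0u$. By Taylor's theorem,
$$
\max_{k\le4}\max_{1\le j\le J}|\delta^k(R_hu)_j-u^{(k)}(\rho_j)|+|\Gamma_3^hR_hu-\Gamma_3u|\le ch^2\|u\|_{6,\infty}.\tag{2.5}
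$$

Let $t_m=m\Delta t$, $M=\lfloor T/\Delta t\rfloor$ and $x^m=x(\cdot,t_m)$, and similarly for other functions of $t$. As in [14] we write
$$
\widehat u^m=2u^{m-1}-u^{m-2},\quad\widetilde u^m=\tfrac32u^m-u^{m-1}+\tfrac12u^{m-2},\quad D_tu^m=\frac{3u^m-4u^{m-1}+u^{m-2}}{2\Delta t}.
$$
The starting values are
$$
x_h^0=R_hx_0,\qquad x_h^1=R_h\bigl(x_0+\Delta t\,x_t(\cdot,0)\bigr),\tag{2.6}
$$
where $x_t(\cdot,0)$ is computed from $x_0$ by (2.2a). For $m=2,\dots,M$ we find a grid function $\overline x^m_h$ such that
$$
\frac{\overline x_{h,j}^m-x_{h,j}^{m-1}}{\Delta t}+A(\delta^1\widehat x^m_{h,j})\,\delta^4\overline x^m_{h,j}=f(\delta^0\widehat x^m_{h,j},\dots,\delta^3\widehat x^m_{h,j}),\quad j=1,\dots,J,\tag{2.7a}
$$
$$
DB_r(\Gamma_r^h\widehat x_h^m)\,\Gamma_r^h(\overline x_h^m-x_h^{m-1})=0,\quad r=0,1,\tag{2.7b}
$$
$$
B_r(\Gamma_r^h\widehat x_h^m)+\partial_{z_r}B_r(\Gamma_r^h\widehat x_h^m)\,\gamma_r^h(\overline x_h^m-\widehat x_h^m)=0,\quad r=2,3,\tag{2.7c}
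$$
and then apply the filter
$$
x_h^m=\tfrac23\overline x_h^m+\tfrac23x_h^{m-1}-\tfrac13x_h^{m-2}.\tag{2.7d}
$$
Here (2.7a)–(2.7c) are $d(J+4)$ linear equations for as many unknowns. Condition (2.7b) treats attachment, Young's law and the contact angle in the way that [14] treats the wall constraint. By (2.7d) we have $\overline x_h^m=\widetilde x_h^m$ and $\overline x_h^m-x_h^{m-1}=\Delta t\,D_tx_h^m$.

**Theorem 2.2.** *Let $x$ be a smooth solution of (2.2) on $[0,T]$ for which (LS) holds. Then there is $\theta>0$ such that for*
$$
\theta^{-1}h^4\le\Delta t\le\theta\tag{2.8}
$$
*the scheme (2.6), (2.7) has a unique solution, and*
$$
\max_{0\le m\le M}\Bigl(\max_{k=0,1}\max_{1\le j\le J}|\partial_\rho^kx^m(\rho_j)-\delta^kx^m_{h,j}|+|\Gamma_1x^m-\Gamma_1^hx_h^m|+|x^m_{\rho\rho}-\delta^2x_h^m|_h\Bigr)\le c\bigl(h^2+(\Delta t)^2\bigr),\tag{2.9a}
$$
$$
\Delta t\sum_{m=2}^M\Bigl(|x_t^m-D_tx_h^m|_h^2+|\partial_\rho^4x^m-\delta^4x_h^m|_h^2\Bigr)\le c\bigl(h^4+(\Delta t)^4\bigr).\tag{2.9b}
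$$
*In particular, this holds for every smooth solution of the surface diffusion flow (1.1), (2.1) that satisfies $|x_{i,\rho}|>0$ and (2.4).*

**Remark 2.3.** For small $h$, condition (2.8) admits $\Delta t=h^p$ for every $0<p<4$, and so includes the natural choice $\Delta t=h$. The attachment conditions are linear and hold for $m=0,1$, so the discrete curves stay exactly attached. By (2.9a), the junction positions and angles are second order accurate. We do not claim exact area conservation or a discrete energy inequality. Topological changes, and networks that mix second and fourth order laws, are outside the scope of the theorem.

## 3 Proof of Theorem 2.2

Set $\ell:=(\Delta t)^{1/4}$ and $\eta:=h^2+(\Delta t)^2$. We assume (2.8) with some $\theta\le6^{-4}$, which will be reduced finitely many times. No constant $c$ or $c_\epsilon$ depends on $\theta$. Note that
$$
\ell\le\theta^{1/4},\qquad h\le\theta^{1/4}\ell,\qquad\eta\le2\theta^{1/2}\ell^2.\tag{3.1}
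$$

Fix $n\in\{2,\dots,M\}$. By a *sequence* we mean a family $(v^m)_{m\le n}$ with $v^m=0$ for $m\le1$. Let $d_tv^m=(v^m-v^{m-1})/\Delta t$. For sequences $g$ of vectors and $v$ of functions we set
$$
|g|_n^2=\Delta t\sum_{m\le n}|g^m|^2,\qquad\|v\|_{k;n}^2=\Delta t\sum_{m\le n}\|v^m\|_k^2,\qquad |||v|||_n^2=\|d_tv\|_{0;n}^2+\|v\|_{4;n}^2,
$$
and we define $\|v\|_{k,\infty;n}$ analogously. Since $D_tg^m=\frac32d_tg^m-\frac12d_tg^{m-1}$, we have
$$
|d_tg|_n\le|D_tg|_n\le2|d_tg|_n\le4\ell^{-4}|g|_n,\qquad\max_{m\le n}|g^m|\le T^{1/2}|d_tg|_n,\tag{3.2}
$$
and likewise for sequences of functions. We will use the standard interpolation inequalities
$$
\begin{gathered}
\|u\|_{3,\infty}\le\epsilon\|u\|_4+c_\epsilon\|u\|_0,\qquad
\ell\|u\|_1+\ell^{3/2}\|u\|_{1,\infty}\le c(\|u\|_0+\ell^4\|u\|_4),\\
\ell^{r-3/2}\|u\|_{r,\infty}\le c(\|u\|_2+\ell^2\|u\|_4),\quad r=2,3.
\end{gathered}\tag{3.3}
$$

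**Lemma 3.1.** *Every sequence $v$ in $H^4(I)$ satisfies*
$$
\max_{m\le n}\bigl(\|v^m\|_2+\ell^2\|v^m\|_4\bigr)+\ell\|D_tv\|_{1;n}+\ell^{3/2}\|D_tv\|_{1,\infty;n}\le c\,|||v|||_n.
$$

*Proof.* Extend $v^m$ to $\mathbb R$ by a linear operator that is bounded in both $L^2$ and $H^4$. Then
$$
\int_{\mathbb R}|(v^m)''|^2-\int_{\mathbb R}|(v^{m-1})''|^2\le2\Delta t\int_{\mathbb R}d_tv^m\cdot(v^m)''''.
$$
Summing over $m$ and using (3.2) bounds $\|v^m\|_2$. The bound for $\ell^2\|v^m\|_4$ is immediate, and the last two follow from (3.2) and (3.3). ∎

We measure boundary data by the cost of extending them into $I$. For a sequence $g$ of vectors and $r=0,\dots,3$, define the seminorm
$$
[g]_r:=\inf\bigl\{|||w|||_n:\ w\text{ is a sequence in }H^4(I)\text{ with }\partial_\rho^rw^m(0)=g^m\text{ for all }m\le n\bigr\}.
$$
We call any such $w$ a competitor for $[g]_r$.

**Lemma 3.2.** *Let $g$ be a sequence of vectors, let $v$ be a sequence in $[H^4(I)]^d$, and let $Q^m$ be matrices with $|Q^m|\le K_0$ and $|d_tQ^m|\le K_1$. Then:*

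(a) $[g]_r\le c|d_tg|_n$ *and* $[g]_r\le c\,\ell^{r-7/2}|g|_n$.

(b) $[g]_r\le c\sum_{m\le n}|g^m-g^{m-1}|$ *for* $r=2,3$.

(c) $[g]_r\le c[\widetilde g]_r$, *and* $[g]_r\le c[g]_k$ *for* $k\le r$.

(d) $[Qg]_r\le c(K_0+K_1)[g]_r$ *and* $[Q\gamma_rv]_r\le c\bigl(K_0|||v|||_n+K_1\|v\|_{0;n}\bigr)$.

(e) $[\gamma_kv]_r\le\epsilon|||v|||_n+c_\epsilon\|v\|_{0;n}$ *for* $k<r$.

(f) $[\gamma_{r+2}v]_r\le c\,\ell^{-2}|||v|||_n$ *for* $r=0,1$.

*Proof.* Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$ and vanishes on $[\frac12,\infty)$. Let $V(\rho)=(v(\rho),v(1-\rho))$, so that $\gamma_kv=V^{(k)}(0)$.

(a) Use (3.2) and the competitors $g^m\rho^r/r!$ and $g^m\chi(\rho/\ell)\rho^r/r!$. The latter has $L^2$–norm at most $c\ell^{r+1/2}|g^m|$ and $H^4$–norm at most $c\ell^{r-7/2}|g^m|$.

(b) Let $W(\rho,t)=\chi(\rho t^{-1/4})\rho^r/r!$ for $t>0$, and $W=0$ for $t\le0$. For $0<t\le T$ we have
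$$
\|W(\cdot,t)\|_4+\|W_t(\cdot,t)\|_0\le ct^{(2r-7)/8}\le ct^{-3/8},
$$
which is square integrable. Hence for each $k\ge2$ the sequence $m\mapsto W(\cdot,t_{m-k+1})$ has $|||\cdot|||_n$–norm at most $c$. Now use the competitor $w^m=\sum_{k=2}^n(g^k-g^{k-1})W(\cdot,t_{m-k+1})$.

(c) The shift $(Zg)^m=g^{m-1}$ does not increase $[\cdot]_r$, and $\widetilde g=q(Z)g$ with $q(\zeta)=\frac32-\zeta+\frac12\zeta^2$. The zeros of $q$ have modulus $\sqrt3$. Thus the Taylor coefficients of $1/q$ are absolutely summable, which proves the first bound. If $w$ is a competitor for $[g]_k$, then $\frac{k!}{r!}\rho^{r-k}w$ is one for $[g]_r$, which proves the second.

(d) Apply the identity $d_t(Qw)^m=Q^md_tw^m+(d_tQ^m)w^{m-1}$ to a competitor $w$ for $[g]_r$, and to $w=V$.

(e) Use the competitor $\frac{k!}{r!}\rho^{r-k}\chi(\rho/\epsilon)V$. The factor in front of $V$ is bounded by $\epsilon$. The terms in which it is differentiated are bounded by $c_\epsilon\|v\|_{3;n}$, to which we apply (3.3).

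(f) Let
$$
w=\chi\,\ell^{-2}\bigl(2V-5V(\cdot+\ell)+4V(\cdot+2\ell)-V(\cdot+3\ell)\bigr),
$$
so that $|||w|||_n\le c\ell^{-2}|||v|||_n$. This difference quotient reproduces the second derivative of cubic polynomials. Taylor's formula therefore gives $|\gamma_{r+2}v^m-\partial_\rho^rw^m(0)|\le c\ell^{3/2-r}\|v^m\|_4$. We conclude by applying the second bound in (a) to this difference. ∎

The next lemma is a maximal regularity estimate for the filtered time discretisation. Its first step is the generating function argument used for BDF methods in [19].

**Lemma 3.3.** *If $\theta$ is small enough, then every sequence $v$ in $[H^4(I)]^d$ satisfies*
$$
|||v|||_n\le c\Bigl(\|D_tv+a\,\widetilde v''''\|_{0;n}+\sum_{r=0}^3[b_r\gamma_rv]_r+\|v\|_{0;n}\Bigr).\tag{3.4}
$$

*Proof.* In the first two steps we prove (3.4) with $a$ and $b_r$ frozen at a time $t_*\in[0,T]$. The constants do not depend on $t_*$.

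*Step 1.* Suppose that $b_r(t_*)\gamma_rv^m=0$ for all $r$ and $m$. With $\lambda_0$ and $\mathcal D(t_*)$ from Lemma A.1, let $\mathcal A=\lambda_0+a(\cdot,t_*)\partial_\rho^4$ on $\mathcal D(t_*)$, and set $G^m=D_tv^m+\mathcal A\widetilde v^m$.

Let $p(\zeta)=\frac32-2\zeta+\frac12\zeta^2$. For $|\zeta|=1$ one computes $\operatorname{Re}(p\overline q)=\frac34|1-\zeta|^4$. By the minimum principle, $\operatorname{Re}(p/q)\ge0$ for $|\zeta|\le1$. Lemma A.1 then shows that
$$
W(\zeta):=\Bigl(\frac{p(\zeta)}{\Delta t}+q(\zeta)\mathcal A\Bigr)^{-1}G(\zeta),\qquad G(\zeta):=\sum_{m=2}^nG^m\zeta^m,
$$
is holomorphic near the closed unit disc, with values in $\mathcal D(t_*)$, and that $\|W(\zeta)\|_4\le c\|G(\zeta)\|_0$ on the disc.

The Taylor coefficients of $W$ satisfy the same recursion as $v$. As $(\Delta t)^{-1}+\mathcal A$ is injective, they equal $v^m$ for $m\le n$. Parseval's identity gives $\|v\|_{4;n}\le c\|G\|_{0;n}$. The recursion and (3.2) give the same bound for $\|d_tv\|_{0;n}$, and the frozen estimate follows.

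*Step 2.* For general $v$ we use dilations, as in the extension method of Hestenes [18]. Let $c_{r1},\dots,c_{r4}$ solve the Vandermonde system $\sum_{i=1}^4c_{ri}i^{-k}=\delta_{kr}$, $k=0,\dots,3$, and set
$$
(E_rw)(\rho)=\chi(\rho)\sum_{i=1}^4c_{ri}\,w(\rho/i).
$$
The operator $E_r$ is bounded in $L^2(I)$ and in $H^4(I)$. Moreover, $E_rw$ vanishes near $1$, and $(E_rw)^{(k)}(0)=\delta_{kr}w^{(r)}(0)$ for $k\le3$.

Let $w_r$ be a competitor for $[b_r(t_*)\gamma_rv]_r$, and let $b_r^+$ be the right inverse of $b_r(t_*)$ from Lemma A.1. Split $\sum_rb_r^+E_rw_r$ into two $\mathbb R^d$–valued halves $(w_L,w_R)$, and set $w(\rho)=w_L(\rho)+w_R(1-\rho)$. Then $|||w|||_n\le c\sum_r|||w_r|||_n$, and Step 1 applies to $v-w$. Taking the infimum over the $w_r$ proves the frozen estimate for $v$.

*Step 3.* Let $\psi=\psi(t)$ be smooth, with values in $[0,1]$ and support in $[t_*-\epsilon,t_*+\epsilon]$. Assume that $\Delta t\le\epsilon$. For $u^m=\psi^mv^m$ we have
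$$
D_tu+a(\cdot,t_*)\widetilde u''''=\psi\,(D_tv+a\widetilde v'''')+(D_tu-\psi D_tv)+a(\widetilde u-\psi\widetilde v)''''+(a(\cdot,t_*)-a)\widetilde u''''.
$$
In $\|\cdot\|_{0;n}$ the last three terms are bounded by $c_\epsilon\|v\|_{0;n}$, $c_\epsilon\Delta t|||v|||_n$ and $c\epsilon|||u|||_n$, respectively. Furthermore,
$$
b_r(t_*)\gamma_ru^m=\psi^mb_r^m\gamma_rv^m+\bigl(b_r(t_*)-b_r(\bar t_m)\bigr)\gamma_ru^m,
$$
where $\bar t_m$ is the point of $[t_*-\epsilon,t_*+\epsilon]$ closest to $t_m$. By Lemma 3.2(d), the $[\cdot]_r$–seminorm of this sequence is at most $c_\epsilon[b_r\gamma_rv]_r+c\epsilon|||u|||_n+c\|v\|_{0;n}$.

We apply Step 2 to $u$ and fix $\epsilon$ so small that the terms $c\epsilon|||u|||_n$ can be absorbed. We then sum over a finite partition of unity on $[0,T]$ and absorb $c\Delta t|||v|||_n$. This gives (3.4). ∎

We now connect grid functions with $H^4(I)$. Let $\varphi$ be the centred cardinal B-spline of degree four, and set
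$$
(Su)(\rho)=\sum_{j=-1}^{J+2}u_j\,\varphi\Bigl(\frac{\rho-\rho_j}h\Bigr),\qquad\rho\in\overline I.
$$
Then $Su\in C^3(\overline I)$ is a quartic polynomial on each cell $((j-1)h,jh)$. We regard $\delta^ku$ as the piecewise constant function with value $\delta^ku_j$ on this cell. The differentiation rule for B-splines gives
$$
\begin{gathered}
(Su)''''=\delta^4u,\qquad\gamma_2^hu=\gamma_2Su,\qquad\gamma_3^hu=\gamma_3Su,\\
\gamma_0^hu=\gamma_0Su-\tfrac{h^2}{12}\gamma_2Su,\qquad\gamma_1^hu=\gamma_1Su-\tfrac{h^2}6\gamma_3Su.
\end{gathered}\tag{3.5}
$$
At the points $\rho_1,\dots,\rho_J$ it gives
$$
Su=u+\tfrac{5h^2}{24}\delta^2u+\tfrac{h^4}{384}\delta^4u,\quad(Su)'=\delta^1u+\tfrac{h^2}{24}\delta^3u,\quad(Su)''=\delta^2u+\tfrac{h^2}8\delta^4u,\quad(Su)'''=\delta^3u.
$$
These relations are triangular and can be solved for the $\delta^ku$. In particular, $S$ is injective. Inverse estimates for polynomials then show that, for $k\le3$,
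$$
\|\delta^ku\|_0\le c\|Su\|_k,\quad\|\delta^ku\|_{0,\infty}+|\gamma_k^hu|\le c\|Su\|_{k,\infty},\quad\|Su-\delta^0u\|_0\le ch\|Su\|_1.\tag{3.6}
$$

In what follows, $\mathcal N(v)$ stands for any quantity that, for every $\epsilon>0$, is bounded by
$$
(\epsilon+c\,\theta^{1/8})\,|||v|||_n+c_\epsilon\|v\|_{0;n}.
$$
For example, $\|v\|_{3,\infty;n}\le\mathcal N(v)$ by (3.3). For a sequence $u$ of grid functions, we obtain from (3.5), Lemma 3.2(c), (e), (f) and $h^2\ell^{-2}\le\theta^{1/2}$ that
$$
[\gamma_r^hu-\gamma_rSu]_r+\sum_{k<r}[\gamma_k^hu]_r\le\mathcal N(Su),\qquad r=0,\dots,3.\tag{3.7}
$$

Next we define the error. Let $\phi=x_0+\Delta t\,x_t(\cdot,0)-x^1$, so that $\|\phi\|_{6,\infty}\le c(\Delta t)^2$, and set
$$
y^m:=R_h\bigl(x^m+\tfrac32(1-3^{-m})\phi\bigr),\qquad e^m:=x_h^m-y^m,\qquad v^m:=Se^m.
$$
The correction involving $\phi$ ensures that $e^0=e^1=0$, and it lies in the kernel of $D_t$.

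Let $m\ge2$. By (2.5) and Taylor expansion in time, all the difference quotients and traces of $\widehat y^m$ and $\widetilde y^m$ approximate the corresponding derivatives of $x^m$ up to an error $c\eta$. The same is true for $D_ty^m$ and $x_t^m$. We can also apply these bounds to $x(\cdot,t)-x(\cdot,t-\Delta t)$ in place of $x$. Hence $\mathcal E^m:=(\Gamma_3^h\widehat y^m-\Gamma_3x^m,\ \Gamma_3^h\widetilde y^m-\Gamma_3x^m)$ satisfies
$$
|\mathcal E^m|\le c\eta\quad(m\ge2),\qquad|\mathcal E^m-\mathcal E^{m-1}|\le c\eta\,(\Delta t+3^{-m})\quad(m\ge3).\tag{3.8}
$$

We argue by induction on $n$. Suppose that $x_h^m$ exists uniquely for $m\le n-1$ and that
$$
|||v|||_{n-1}\le\ell^2.\tag{3.9}
$$
This is trivially true for $n=2$. For $2\le m\le n$, Lemma 3.1 and (3.3) give $\|\widehat v^m\|_{1,\infty}\le c\ell^2$, and $\|\widehat v^m\|_{r,\infty}\le c\ell^{7/2-r}$ for $r=2,3$. Together with (3.1) and (3.6) this yields
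$$
|\Gamma_r^h\widehat x_h^m-\Gamma_rx^m|+\max_{1\le j\le J}|\delta^r\widehat x^m_{h,j}-\partial_\rho^rx^m(\rho_j)|\le
\begin{cases}c\,\ell^2,&r=0,1,\\ c\,\ell^{7/2-r},&r=2,3.\end{cases}\tag{3.10}
$$
For small $\theta$, the arguments of $A$, $f$ and $B_r$ in (2.7) therefore lie in balls around the exact values on which these functions have uniformly bounded derivatives.

For a sequence $u$ of grid functions and $2\le m\le n$ we can thus define
$$
\mathcal Lu^m:=\delta^0D_tu^m+A(\delta^1\widehat x_h^m)\,\delta^4\widetilde u^m,\qquad
\mathcal B_ru^m:=\begin{cases}DB_r(\Gamma_r^h\widehat x_h^m)\,\Gamma_r^hD_tu^m,&r=0,1,\\ \partial_{z_r}B_r(\Gamma_r^h\widehat x_h^m)\,\gamma_r^h\widetilde u^m,&r=2,3.\end{cases}
$$

**Lemma 3.4.** *If (3.9) holds and $\theta$ is small enough, independently of $n$, then every sequence $u$ of grid functions satisfies*
$$
|||Su|||_n\le c\bigl(\|\mathcal Lu\|_{0;n}+|\mathcal B_0u|_n+|\mathcal B_1u|_n+[\mathcal B_2u]_2+[\mathcal B_3u]_3+\|Su\|_{0;n}\bigr).
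$$

*Proof.* We estimate the right hand side of (3.4) for $w=Su$. By (3.5),
$$
D_tw+a\widetilde w''''=\mathcal Lu+\bigl(a-A(\delta^1\widehat x_h)\bigr)\widetilde w''''+(S-\delta^0)D_tu.
$$
Using (3.10), (3.6) and Lemma 3.1 we deduce that
$$
\|D_tw+a\widetilde w''''\|_{0;n}\le\|\mathcal Lu\|_{0;n}+c\,(h+\ell^2+h/\ell)\,|||w|||_n\le\|\mathcal Lu\|_{0;n}+\mathcal N(w).
$$

Let $r\in\{0,1\}$. Here we write $\mathcal B_ru$ as a discrete time derivative, up to terms that can be absorbed. With $Q^m=DB_r(\Gamma_rx^m)$ and $g^m=Q^m\Gamma_r^hu^m$ we have
$$
\begin{aligned}
D_tg^m=\mathcal B_ru^m&+\bigl(Q^m-DB_r(\Gamma_r^h\widehat x_h^m)\bigr)\Gamma_r^hD_tu^m\\
&+\frac{4(Q^m-Q^{m-1})\Gamma_r^hu^{m-1}-(Q^m-Q^{m-2})\Gamma_r^hu^{m-2}}{2\Delta t}.
\end{aligned}
$$
By (3.10), (3.6) and Lemma 3.1, the second term on the right is bounded in $|\cdot|_n$ by
$$
c\ell^2\|D_tw\|_{1,\infty;n}\le c\ell^{1/2}|||w|||_n.
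$$
The third term is bounded by $c\|w\|_{1,\infty;n}$. Hence Lemma 3.2(a) and (3.2) give $[g]_r\le c|\mathcal B_ru|_n+\mathcal N(w)$. Since
$$
b_r\gamma_rw=g-b_r(\gamma_r^hu-\gamma_rw)-\sum_{k<r}b_{rk}\gamma_k^hu,
$$
it follows from (3.7) and Lemma 3.2(d) that $[b_r\gamma_rw]_r\le c|\mathcal B_ru|_n+\mathcal N(w)$.

Now let $r\in\{2,3\}$ and $g=b_r\gamma_rw$. By (3.5),
$$
\widetilde g^m-\mathcal B_ru^m=\bigl(\widetilde g^m-b_r^m\gamma_r\widetilde w^m\bigr)+\bigl(b_r^m-\partial_{z_r}B_r(\Gamma_r^h\widehat x_h^m)\bigr)\gamma_r\widetilde w^m.
$$
In view of (3.10), this is bounded in $|\cdot|_n$ by $c(\ell^4+\ell^{7/2-r})\|w\|_{3,\infty;n}$. Lemma 3.2(a), (c) then yield $[g]_r\le c[\mathcal B_ru]_r+\mathcal N(w)$.

We insert these bounds into (3.4), and absorb the multiple of $|||w|||_n$ contained in $\mathcal N(w)$ by choosing $\epsilon$ and $\theta$ small. ∎

We first use Lemma 3.4 to show that $x_h^n$ exists uniquely. Let $\overline u$ solve the homogeneous version of (2.7a)–(2.7c) for $m=n$. Set $u^n=\frac23\overline u$, and $u^m=0$ for $m<n$. Then $\mathcal Lu$ and all the $\mathcal B_ru$ vanish, so that
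$$
|||Su|||_n\le c\|Su\|_{0;n}=c\Delta t\,\|d_tSu\|_{0;n}\le c\theta\,|||Su|||_n.
$$
Hence $\overline u=0$ for small $\theta$, and the square system is uniquely solvable.

We now apply Lemma 3.4 to $e$. By (2.7a),
$$
\mathcal Le^m=f(\delta^0\widehat x_h^m,\dots,\delta^3\widehat x_h^m)-\delta^0D_ty^m-A(\delta^1\widehat x_h^m)\delta^4\widetilde y^m.
$$
Comparing this with (2.2a) at $(\rho_j,t_m)$ and using (3.6), we find that $\|\mathcal Le^m\|_0\le c(\eta+\|\widehat v^m\|_3)$.

For $r=0,1$, (2.7b) gives $\mathcal B_re^m=-DB_r(\Gamma_r^h\widehat x_h^m)\Gamma_r^hD_ty^m$. Differentiating (2.2b) in time gives $DB_r(\Gamma_rx^m)\Gamma_rx_t^m=0$. Thus $|\mathcal B_re^m|\le c(\eta+\|\widehat v^m\|_{1,\infty})$, and we arrive at
$$
\|\mathcal Le\|_{0;n}+|\mathcal B_0e|_n+|\mathcal B_1e|_n\le c\eta+\mathcal N(v).\tag{3.11}
$$

For $r=2,3$ let $\Phi(z,\xi)=B_r(z)+\partial_{z_r}B_r(z)(\xi-z_r)$. Then (2.7c) says that $\mathcal B_re^m=-\Phi(\Gamma_r^h\widehat x_h^m,\gamma_r^h\widetilde y^m)$. At the point $X^m=(\Gamma_rx^m,\gamma_rx^m)$ we have $\Phi=0$ and $\partial_{z_r}\Phi=0$, while $\partial_{z_k}\Phi=b_{rk}^m$ for $k<r$. The mean value theorem, (3.8) and (3.10) therefore give
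$$
\mathcal B_re^m=-\varrho^m-\sum_{k<r}b^m_{rk}\gamma_k^h\widehat e^m+R^m,\qquad|R^m|\le c\,\ell^{7/2-r}\|\widehat v^m\|_{3,\infty},
$$
where $\varrho^m=\Phi(\Gamma_r^h\widehat y^m,\gamma_r^h\widetilde y^m)$ for $m\ge2$ and $\varrho^m=0$ for $m\le1$. The sum contributes $\mathcal N(v)$ to $[\mathcal B_re]_r$ by (3.7) and Lemma 3.2(d). So does $R$, by Lemma 3.2(a).

If $\mathcal E_r^m$ denotes the relevant components of $\mathcal E^m$, then
$$
\varrho^m=\int_0^1D\Phi(X^m+s\,\mathcal E_r^m)\,{\rm d}s\ \mathcal E_r^m,\qquad m\ge2.
$$
Hence (3.8) implies $|\varrho^2|\le c\eta$, and $|\varrho^m-\varrho^{m-1}|\le c\eta(\Delta t+3^{-m})$ for $m\ge3$. Lemma 3.2(b) shows that $[\varrho]_r\le c\eta$, so that
$$
[\mathcal B_2e]_2+[\mathcal B_3e]_3\le c\eta+\mathcal N(v).\tag{3.12}
$$

Combining Lemma 3.4 with (3.11) and (3.12), and absorbing once more, we obtain
$$
|||v|||_n\le c\eta+c\|v\|_{0;n}.\tag{3.13}
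$$
The same bound holds with $n$ replaced by any $k\in\{2,\dots,n\}$. By (3.2) it follows that
$$
\|v^k\|_0^2\le c\eta^2+c\Delta t\sum_{m\le k}\|v^m\|_0^2,\qquad k\le n.
$$
For small $\theta$, the discrete Gronwall inequality gives $\max_{k\le n}\|v^k\|_0\le c\eta$. Inserting this into (3.13) and recalling (3.1), we conclude that
$$
|||v|||_n\le c_*\eta\le2c_*\theta^{1/2}\ell^2,
$$
where $c_*$ is independent of $n$ and $\theta$. If $2c_*\theta^{1/2}\le1$, then (3.9) holds with $n$ in place of $n-1$, and the induction is complete.

In particular, $|||v|||_M\le c_*\eta$. Since $x_h^m-R_hx^m=e^m+\frac32(1-3^{-m})R_h\phi$ and $D_tx_h^m=D_te^m+R_hD_tx^m$, the bounds (2.9) follow from Lemma 3.1, (3.5), (3.6), (2.5) and the embedding $H^2(I)\subset W^{1,\infty}(I)$. The last assertion of the theorem follows from Lemma 2.1. ∎

## 4 Two further examples

### 4.1 Elastic flow of networks

Consider curves $x_i$ in $\mathbb R^K$, $K\ge2$, with curvature vectors $\vec\varkappa_i=x_{i,ss}$. Let $P_i=\mathrm{Id}-\tau_i\otimes\tau_i$ and $\nabla_s=P_i\partial_s$. For constants $\bar\sigma_i\ge0$, the $L^2$–gradient flow of $\sum_i\int(\frac12|\vec\varkappa_i|^2+\bar\sigma_i)\,{\rm d}s$ can be parameterized as
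$$
x_{i,t}=-\nabla_s^2\vec\varkappa_i-\tfrac12|\vec\varkappa_i|^2\vec\varkappa_i+\bar\sigma_i\vec\varkappa_i-\omega_{i,ss}\tau_i\ \text{ in } I,\qquad x_{i,\rho\rho}=0\ \text{ on }\partial I.\tag{4.1a}
$$
Each end is either held at a fixed point or belongs to a junction. Any number of ends may meet at a junction, where they have a common position and satisfy
$$
\sum_io_i\bigl(\nabla_s\vec\varkappa_i-\bar\sigma_i\tau_i\bigr)=0.\tag{4.1b}
$$
This flow is analysed in [9, 15], where the Lopatinskii–Shapiro condition is verified by arguments like the one below. Finite element schemes, without an error analysis, are given in [6].

**Corollary 4.1.** *Let $x$ be a smooth solution of (4.1) with $|x_{i,\rho}|>0$. Suppose that at each junction and each time the tangents are not all parallel. Then the conclusions of Theorem 2.2 hold.*

*Proof.* The problem has the form (2.2), with $d=KN$, diagonal entries $|x_i'|^{-4}$, and $2K$ conditions per end. Write the part of $U$ in (2.3) that belongs to the end $i$ as $u_i(|x_{i,\rho}|\rho)$. Then $\lambda u_i+u_i''''=0$ and $u_i''(0)=0$.

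At a junction we have in addition $u_i(0)=\xi$ and $\sum_iP_iu_i'''(0)=0$. Testing with $P_i\overline u_i$ and summing gives
$$
\sum_i\int_0^\infty\bigl(\lambda|P_iu_i|^2+|P_iu_i''|^2\bigr)=0.
$$
Thus $P_i\xi=0$ for all $i$, and so $\xi=0$. Hence $u_i(0)=u_i''(0)=0$ at every end, including the fixed ones. Testing with $\overline u_i$ shows that $u_i=0$, which proves (LS). ∎

### 4.2 The step size condition

The lower bound in (2.8) cannot be dropped from Theorem 2.2. To see this, let $d=2$, $A=\operatorname{diag}(a_1,a_2)=\operatorname{diag}(1,81)$, $f=0$ and $x_0=0$, with the conditions
$$
x_1=x_2,\quad x_1'=2x_2',\quad x''=0\quad\text{at }\rho=0,\qquad\qquad x=x''=0\quad\text{at }\rho=1.
$$
The decaying solutions of $\lambda U+a_iU''''=0$ with $U''(0)=0$ are the multiples of $e^{-k_i\rho}\cos(k_i\rho)$, where $k_i=(\lambda/(4a_i))^{1/4}$. Since $k_1=3k_2\neq2k_2$, condition (LS) holds.

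For $\Lambda>0$ let $z=2\operatorname{arsinh}(\frac12e^{{\rm i}\pi/4}\Lambda^{1/4})$, so that $\operatorname{Re}z>0$, and define
$$
u_j(\Lambda)=\operatorname{Re}\frac{\sinh\bigl(z(J+\frac12-j)\bigr)}{\sinh(zJ)\cosh(z/2)}.
$$
Then $\Lambda u+h^4\delta^4u=0$, $\gamma_0^hu=(1,0)$ and $\gamma_2^hu=0$. Moreover,
$$
g_J(\Lambda):=u_0-u_1=2\operatorname{Re}\bigl(\tanh(z/2)\coth(zJ)\bigr)\ \to\ g(\Lambda):=2\operatorname{Re}\tanh(z/2)\quad\text{as }J\to\infty.
$$
We have $g(\Lambda)\sim(\Lambda/4)^{1/4}$ as $\Lambda\to0$, and $g(\Lambda)\to2$ as $\Lambda\to\infty$. Thus $g(\Lambda)-2g(\Lambda/81)$ is positive at some $\Lambda_1$ and negative at some $\Lambda_2>\Lambda_1$.

For all large $J$ there is therefore a $\Lambda\in[\Lambda_1,\Lambda_2]$ with $g_J(\Lambda)=2g_J(\Lambda/81)$. For $\Delta t=h^4/\Lambda$, the pair $(u(\Lambda),u(\Lambda/81))$ is a nontrivial solution of the homogeneous system (2.7a)–(2.7c), so the scheme is not uniquely solvable. We do not know whether a lower bound on $\Delta t$ is needed for the particular flows (1.1) and (4.1).

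## A Appendix

The following estimate is a one-dimensional case of the theory of Agranovich and Vishik [2]. We include the proof because our boundary conditions couple the two ends of $I$.

**Lemma A.1.** *Assume (LS). Then the matrices $b_r(t)$ have right inverses that are bounded uniformly in $t$. Moreover, there is $\lambda_0>0$ such that, for $t\in[0,T]$ and $\operatorname{Re}\lambda\ge\lambda_0$, the operator $\lambda+a(\cdot,t)\partial_\rho^4$ maps*
$$
\mathcal D(t):=\{u\in H^4(I;\mathbb C^d):\ b_r(t)\gamma_ru=0,\ r=0,\dots,3\}
$$
*bijectively onto $L^2(I;\mathbb C^d)$. With $c$ independent of $t$ and $\lambda$, it satisfies*
$$
|\lambda|\,\|u\|_0+\|u\|_4\le c\,\|\lambda u+a(\cdot,t)u''''\|_0\qquad\forall\,u\in\mathcal D(t).\tag{A.1}
$$

*Proof.* Let $|\lambda|=1$ and $\operatorname{Re}\lambda\ge0$. For $\alpha>0$, the equation $\lambda+\alpha k^4=0$ has two simple roots in each of the half planes $\operatorname{Re}k<0$ and $\operatorname{Re}k>0$. The decaying solutions of $\lambda U+a_\partial U''''=0$ therefore form a space of dimension $4d$, with a basis that depends continuously on $(t,\lambda)$.

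By (LS), the map $U\mapsto(b_rU^{(r)}(0))_r\in\mathbb C^{4d}$ is bijective on this space. By compactness, its inverse is uniformly bounded. In particular, each $b_r(t)$ is surjective, and $b_r^T(b_rb_r^T)^{-1}$ is a right inverse that is continuous in $t$.

Next let $U\in H^4(0,\infty)$ satisfy the boundary conditions in (2.3), and extend $G=\lambda U+a_\partial U''''$ by zero. The Fourier transform provides a solution $U_1$ of the same equation on $\mathbb R$ with $\|U_1\|_{H^4}\le c\|G\|_{L^2}$. Then $U-U_1$ is a decaying solution of the homogeneous equation whose boundary data are bounded by $c\|G\|_{L^2}$. Hence $\|U\|_{H^4}\le c\|G\|_{L^2}$. The boundary conditions are invariant under dilations, so rescaling gives, for all $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$,
$$
|\lambda|\,\|U\|_{L^2}+\|U''''\|_{L^2}\le c\,\|\lambda U+a_\partial U''''\|_{L^2}.\tag{A.2}
$$

Now let $u\in\mathcal D(t)$ and $G=\lambda u+au''''$. With the cut-off function $\chi$ from Lemma 3.2, we apply (A.2) to $U(\rho)=\chi(\rho/\epsilon)(u(\rho),u(1-\rho))$. The right hand side is at most
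$$
c\|G\|_0+c\epsilon\|U''''\|_{L^2}+c_\epsilon\|u\|_3,
$$
and we fix $\epsilon$ so that the middle term can be absorbed.

The remaining part $u_*=\bigl(1-\chi(\rho/\epsilon)-\chi((1-\rho)/\epsilon)\bigr)u$ vanishes near $\partial I$. Testing $G_*=\lambda u_*+au_*''''$ with $a^{-1}\overline u_*$ gives $|\lambda|\|u_*\|_0\le c\|G_*\|_0$, and hence also $\|u_*''''\|_0\le c\|G_*\|_0$. Since $\|G_*\|_0\le c(\|G\|_0+\|u\|_3)$, we have altogether
$$
|\lambda|\,\|u\|_0+\|u''''\|_0\le c\,(\|G\|_0+\|u\|_3).
$$
Interpolation now yields (A.1) if $\lambda_0$ is large.

Finally, for given $G\in L^2$, the solutions of $\lambda u+au''''=G$ form an affine space of dimension $4d$, on which we impose $4d$ linear conditions. Surjectivity therefore follows from injectivity. ∎
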